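\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{setup}[thm]{Setup}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hilb}{Hilb}

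\begin{document}
\title{\textbf{Nef conormal sheaves and\\ contractions of fibrations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a closed subset of a projective klt variety $X$, and let $Y\to B$ be a fibration on whose fibers $-K_X$ is ample. We prove that the fibration extends to a contraction of $X$ onto an algebraic space if and only if some scheme structure on $Y$ has fiberwise nef conormal sheaf and no curve in a fiber deforms out of $Y$. There is no cohomological hypothesis, and no restriction on the dimension or the singularities of the fibers. We deduce a form of Mori's contraction theorem in which positivity is required only along $Y$. We also give numerical criteria that apply when $K_X$ is trivial.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the following problem, which is the starting point of the recent work of Fernandez Herrero and Makarova \cite[Question 1.1]{FHM}.

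\begin{question}\label{question}
Let $X$ be a projective variety, let $Y\subsetneq X$ be a closed subset, and let $\pi:Y\to B$ be a surjective morphism with connected fibers. When is there a proper birational morphism $f:X\to\overline X$ to an algebraic space which is an isomorphism over $\overline X\setminus f(Y)$, and whose fibers over $f(Y)$ are the fibers of $\pi$?
\end{question}

We call such an $f$ a \emph{contraction of $\pi$}. (We prescribe only the fibers, and not the scheme structure of $f(Y)$.)

Two classical theorems give partial answers. The Kawamata--Shokurov theorem \cite[Thm.~3.7]{KM} makes no demand on the singularities of $Y$, but it needs a divisor that is nef on all of $X$, and it only produces projective targets. Artin's theorem \cite[Thm.~6.2]{Artin} is local along $Y$. In its usual form it asks that the conormal sheaf be ample on the fibers, and that functions on $B$ lift to every infinitesimal neighborhood of $Y$. The second condition is not numerical, and it can fail.

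The proposal of \cite{FHM} is to weaken ampleness of the conormal sheaf to nefness, and to compensate by requiring that the fibers cannot be deformed out of $Y$. For contractions of $X$ itself, this is carried out there for smooth $\bP^1$-fibrations in smooth varieties. We show that the principle holds for arbitrary fibrations as soon as the canonical class is negative on the fibers, and that it is then a necessary and sufficient condition.

\paragraph{Contractions of fibrations.}
We say that $\pi$ is \emph{versal} if no family of curves that are not contained in $Y$ has a limit supported in a fiber of $\pi$ (Definition \ref{defn: versal}).

\begin{thm}[see Theorem \ref{thm: main} for a more general statement]\label{thm: intro 1}
Let $(X,\Delta)$ be a projective klt pair, and let $\pi:Y\to B$ be as in Question \ref{question}.
\begin{enumerate}
\item Suppose that $-(K_X+\Delta)$ is $\pi$-ample. Then $\pi$ has a contraction if and only if $\pi$ is versal and some scheme structure on $Y$ has $\pi$-nef conormal sheaf.
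\item Suppose that $-(K_X+\Delta)$ is $\pi$-nef. Then $\pi$ has a contraction if and only if some scheme structure on $Y$ has $\pi$-ample conormal sheaf.
\end{enumerate}
\end{thm}

The set $Y$ may be reducible and arbitrarily singular, and the dimension of the fibers may jump. By part (2), Grauert's criterion for contracting to a point \cite{Grauert} holds over every base when the canonical class is non-positive on the fibers. For instance, an effective $\bQ$-Cartier divisor $Y$ can be blown down along $\pi$ whenever $-Y$ is $\pi$-ample and $-(K_X+\Delta)$ is $\pi$-nef.

\paragraph{Contractions without extremality.}
In Mori theory the fibration is not given in advance, and has to be produced from a divisor. This can also be done locally along $Y$.

\begin{thm}[see \S\ref{subsec: local}]\label{thm: intro 2}
Let $(X,\Delta)$ be a projective klt pair, let $Y\subsetneq X$ be a closed subscheme with ideal $J$, and let $D$ be a Cartier divisor on $X$. Suppose that
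\[
D|_Y\ \text{ is nef},\qquad (D-K_X-\Delta)|_Y\ \text{ is ample},\qquad J/J^2\otimes\cO(D)\ \text{ is nef}.
\]
Then $D|_Y$ is semiample. The fibration of $Y$ that it defines has a contraction if and only if it is versal.
\end{thm}

Nothing is assumed about $D$ away from $Y$, so the contracted curves need not span an extremal face of $\overline{\mathrm{NE}}(X)$. The birational case of the Kawamata--Shokurov contraction is the special case in which $D$ is nef and big on $X$ (Remark \ref{remark: KS}).

\paragraph{Smooth centers.}
For smooth $Y$ we can allow the anticanonical class and the conormal bundle to be merely nef at the same time. This covers subvarieties of Calabi--Yau manifolds.

\begin{thm}[see \S\ref{subsec: smooth}]\label{thm: intro 3}
In Question \ref{question}, let $X$ and $Y$ be smooth and connected. Suppose that $-K_X$ and $N^\vee_{Y/X}$ are $\pi$-nef. Then $\pi$ has a contraction if and only if $\pi$ is versal and $\cO_{\bP(N^\vee_{Y/X})}(1)$ is big over $B$.
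\end{thm}

The last condition says that the top Segre number of the conormal bundle on a general fiber is positive. In \S\ref{subsec: examples} we show that the hypothesis on $K_X$ cannot be removed, and that versality alone does not suffice when $K_X$ is trivial on the fibers. In particular, we give a rational curve on a projective Calabi--Yau threefold which cannot be contracted although none of its multiples moves.

\paragraph{Comparison with existing contraction theorems in the literature.}
The criteria of Artin, Fujiki--Nakano \cite{FN} and Fujiki \cite{Fujiki} require strict negativity of the normal bundle, together with control of the liftings of functions. H\"oring and Peternell \cite{HP} give sufficient conditions for a divisor fibered over a curve. Non-positive normal bundles are treated by Reid \cite{Reid} for rational curves in threefolds, and by \cite{FHM} for $\bP^1$-fibrations. Andreatta and Wi\'sniewski \cite{AW} use nef conormal bundles and vanishing theorems to describe contractions that are already known to exist. The proof of Theorem \ref{thm: intro 3} uses their idea.

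Our main step is to run the Kawamata--Shokurov base point free argument on the formal neighborhood of $Y$. The usual vanishing theorems do not apply there, since that neighborhood is not yet known to be proper over a base, and nefness of the conormal sheaf takes their place. We also use the filtration by multiplier ideals familiar from quasi-log geometry \cite{Ambro,Fujino}. A related inductive construction of contractions appears in the K\"ahler setting in \cite{HX}.

We do not answer Question \ref{question} in complete generality. We work in characteristic zero and with non-positive log canonical class, whereas the theorem on $\bP^1$-fibrations in \cite[\S5.3]{FHM} needs neither assumption. We give no modular interpretation of $\overline X$. We do not know whether versality implies the nefness condition in Theorem \ref{thm: intro 1}(1).

\paragraph{Notation and conventions.}
We work over $\bC$. Boundaries have rational coefficients, and $\{\,\cdot\,\}$ is the fractional part. Projective bundles parameterize quotients. A coherent sheaf $\mathcal F$ is nef (resp.\ ample) over $B$ if $\cO_{\bP(\mathcal F)}(1)$ is. We fix an ample line bundle $H$ on $X$.

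We use the following three theorems \cite[Ch.~2, 3]{KM}. In each of them $Z$ is a smooth variety, projective over an affine scheme of finite type, and positivity is relative to that scheme.
\begin{itemize}
\item \emph{Kawamata--Viehweg vanishing.} If $M\equiv K_Z+\Theta+N$, where $\Theta$ has simple normal crossing (snc) support and coefficients in $[0,1)$, and $N$ is nef and big, then $H^i(Z,M)=0$ for $i>0$.
\item \emph{Shokurov non-vanishing.} Let $L$ be nef and Cartier, and let $Q$ have snc support with $\lceil Q\rceil\geq0$. If $aL+Q-K_Z$ is nef and big for some $a>0$, then $H^0(Z,kL+\lceil Q\rceil)\neq0$ for all $k\gg0$. (The relative form follows by restricting to the generic fiber.)
\item \emph{Base point freeness.} If moreover $Q=0$, then $kL$ is generated by global sections for all $k\gg0$.
\end{itemize}

\section{Statement of the main result}

In this section we introduce a single positivity condition that covers both parts of Theorem \ref{thm: intro 1}, and we state the main theorem.

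\begin{setup}\label{setup}
Let $(X,\Delta)$ be a projective klt pair, and set $A:=-(K_X+\Delta)$. Let $Y\subsetneq X$ be a reduced closed subscheme, and let $\pi:Y\to B$ be a surjective morphism with connected fibers onto a separated scheme of finite type. We fix an ideal $J\subset\cO_X$ whose zero set is $Y$. We write $E'$ for the exceptional Cartier divisor of the blow-up of $J$, and $\widehat X$ for the formal completion of $X$ along $Y$. Pullbacks of divisors from $X$ keep their names.
\end{setup}

\begin{defn}\label{defn: versal}
We say that $\pi$ is \emph{versal} if there is no irreducible closed subset of $\Hilb(X)$ whose general member is an integral curve not contained in $Y$, and which has a member supported in a fiber of $\pi$.
\end{defn}

The limit is allowed to be non-reduced, so the condition also concerns the multiples of the curves in the fibers.

\begin{defn}\label{defn: N}
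We say that $J$ \emph{satisfies condition (N)} if, on $E'_{\mathrm{red}}$, the divisors $A$ and $-E'$ are nef over $B$ and $A-E'$ is ample over $B$.
\end{defn}

In that case $A-\epsilon E'$ is ample over $B$ for every $\epsilon>0$. Since $E'\subset\bP(J/J^2)$, condition (N) holds if one of $A$ and $J/J^2$ is $\pi$-ample and the other is $\pi$-nef.

\begin{thm}\label{thm: main}
In Setup \ref{setup}, suppose that $J$ satisfies condition (N).
\begin{enumerate}
\item The ringed space $\fB:=(B,\pi_*\cO_{\widehat X})$ is a Noetherian formal scheme, and the natural morphism $\hat f:\widehat X\to\fB$ is proper and adic.
\item The fibration $\pi$ has a contraction if and only if it is versal.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Propositions \ref{prop: along}, \ref{prop: transverse} and \ref{prop: fibration}. In part (2), versality is sufficient by Proposition \ref{prop: algebraization} and necessary by Lemma \ref{lemma: necessary}.
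\end{proof}

\section{Vanishing on formal neighborhoods}

We first construct the resolutions on which we work, and then prove a vanishing theorem for them (Lemma \ref{lemma: vanishing}).

Fix a connected affine open subset $B_0\subset B$ and put $Y_0:=\pi^{-1}(B_0)$. Let $\fX\subset\widehat X$ be the open formal subscheme with underlying space $Y_0$. It is normal and connected, because $X$ is normal and excellent. We set
\[
R:=\Gamma(\fX,\cO_\fX),\qquad R^+:=\ker\big(R\to\Gamma(Y_0,\cO_{Y_0})\big).
\]
A $\bQ$-line bundle on a formal scheme over $\fX$ is called nef or ample if its restriction to the underlying reduced scheme is so over $B_0$.

\subsection{Resolutions}

\begin{construction}\label{construction}
Let $\fm\subset\cO_\fX$ be a nonzero coherent ideal. Take a log resolution of $(X,\Delta,J)$ by a sequence of blow-ups, and complete it along the preimage of $Y_0$. By Temkin's principalization theorem \cite[\S1.1]{Temkin}, a nonzero ideal on a regular formal variety in characteristic zero becomes the ideal of a divisor with snc support after a sequence of blow-ups in regular centers lying over its zero locus. Apply this to the product of $\fm$ with the ideal of the boundary of the resolution.

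We obtain a projective morphism $\mu:\fW\to\fX$, with $\fW$ formally smooth, and divisors defined by
\[
J\cO_\fW=\cO(-E),\qquad \fm\cO_\fW=\cO(-G),\qquad K_\fW+\Delta_\fW=-A .
\]
There is an snc divisor $\Sigma$ that supports $E$, $G$, $\Delta_\fW$ and an effective $\mu$-antiample divisor. The coefficients of $\Delta_\fW$ are less than $1$, and they are negative only on $\mu$-exceptional components.

We call the components of $E$ \emph{vertical}. They are smooth varieties, projective over $B_0$. The other components of $\Sigma$ are \emph{horizontal}. They are formal schemes, and need not be algebraic. Over an affine open subset $\Spf C\subset\fX$, the morphism $\mu$ is the completion of a projective birational morphism onto the normal scheme $\Spec C$. Hence $\mu_*\cO(P)=\cO_\fX$ for every effective $\mu$-exceptional divisor $P$.
\end{construction}

Suppose that (N) holds. Then $-E$ is nef, and there is an effective $\bQ$-divisor $F$ supported on $\Sigma$ such that
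\begin{equation}\label{eq: F}
A-F\ \text{ is ample},\qquad \Delta_\fW+F\ \text{ has all coefficients less than }1 .
\end{equation}
Indeed, $A-\epsilon E$ is pulled back from an ample class on $E'$. So we can take $F$ to be $\epsilon E$, for small $\epsilon$, plus a much smaller multiple of the $\mu$-antiample divisor. Both conditions in \eqref{eq: F} are open, so we may perturb the coefficients of $F$ to break ties.

\subsection{The vanishing theorem}

Let $\fV$ be either $\fW$ or a horizontal component of $\Sigma$. In the second case we use the same letters for the divisors induced on $\fV$. We call a $\bQ$-divisor $\Theta$ on $\fV$ \emph{generic} if there is no $t$ for which two vertical components both have integer coefficient in $\Theta+tE$. This can be achieved by an arbitrarily small perturbation.

\begin{lemma}\label{lemma: vanishing}
Let $M$ be a line bundle on $\fV$ with $M\equiv K_\fV+\Theta+N$, where $\Theta$ is supported on $\Sigma$ and has coefficients in $[0,1)$. Put $D_t:=\lfloor\Theta+tE\rfloor$ for $t\geq0$.
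\begin{enumerate}
\item If $\Theta$ is generic and $N-sE$ is ample for $0\leq s\leq t$, then $H^i(D_t,M)=0$ for $i>0$.
\item If $N$ is ample and $-E$ is nef, then $H^i(\fV,M)=0$ for $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D_0=0$. At each value $s$ where $D_s$ jumps, it increases by one vertical component $S$, and there is an exact sequence
\[
0\to\cO_S(M-D_s+S)\to\cO_{D_s}(M)\to\cO_{D_s-S}(M)\to0 .
\]
By adjunction,
\[
(M-D_s+S)|_S\equiv K_S+\{\Theta+sE\}|_S+(N-sE)|_S .
\]
The first term of the sequence therefore has no higher cohomology, by Kawamata--Viehweg vanishing on $S$. This proves (1), and shows that the maps between the groups $H^0(D_s,M)$ are surjective.

For (2), perturb $\Theta$ and $N$ so that $\Theta$ is generic. Then (1) holds for all $t$. The ideals $\cO(-D_t)$ define the topology of $\fV$, and the inverse systems $H^i(D_t,M)$ satisfy the Mittag-Leffler condition. Hence $H^i(\fV,M)=\varprojlim_t H^i(D_t,M)=0$ for $i>0$.
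\end{proof}

\section{Existence of the formal fibration}

This section proves Theorem \ref{thm: main}(1). We need two kinds of formal functions: enough of them along $Y$ to see the base (Proposition \ref{prop: along}), and enough of them to cut out $Y$ (Proposition \ref{prop: transverse}). Together they define the fibration (Proposition \ref{prop: fibration}).

\subsection{Functions along $Y$}

\begin{prop}\label{prop: along}
If (N) holds, then $\Gamma(Y_0,\cO_{Y_0})$ is integral over $R$.
\end{prop}

\begin{proof}
Apply Construction \ref{construction} to the unit ideal, and choose $F$ as in \eqref{eq: F} with $\Delta_\fW+F$ generic. For $t\geq0$ put
\[
M_t:=\lceil-\Delta_\fW-F-tE\rceil\equiv K_\fW+\{\Delta_\fW+F+tE\}+(A-F-tE),\qquad \cJ_t:=\mu_*\cO(M_t).
\]
The divisor $M_0$ is effective and exceptional, so $\cJ_0=\cO_\fX$. Each $\cJ_t$ is an open ideal. It defines a scheme $Z_t$ supported in $Y_0$, whose support is all of $Y_0$ for $t\gg0$. The group $H^1(\fX,\cJ_t)$ injects into $H^1(\fW,M_t)$, which vanishes by Lemma \ref{lemma: vanishing}. Therefore
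\begin{equation}\label{eq: onto}
R\to\Gamma(Z_t,\cO_{Z_t})\ \text{ is surjective for all }t .
\end{equation}

We show, by induction on the jumps of $M_t$, that $\Gamma(T,\cO_T)$ is integral over $R$ for every integral closed subscheme $T\subset Z_t$. This suffices, since $\Gamma(Y_0,\cO_{Y_0})$ embeds in the product of these rings over the components of $Y_0$. All the rings in question are finite over $\Gamma(B_0,\cO_{B_0})$, so the statement for $T$ implies the statement for the subvarieties of $T$.

Consider a jump along a vertical component $S$, with ideals $\cJ^-\supset\cJ^+$ and subschemes $Z^-\subset Z^+$. Put $T:=\mu(S)$. The quotient $\cJ^-/\cJ^+$ embeds in the direct image of a line bundle on $S$, so it is a torsion-free $\cO_T$-module. In particular, $Z^+$ is supported on $Z^-\cup T$, and there is something to prove only if $T\subset Z^+$ and $T\not\subset Z^-$.

In that case $\cJ^-$ is the unit ideal at the generic point of $T$, and $\cJ^+$ agrees there with the ideal $I_T$. So $(\cJ^-\cap I_T)/\cJ^+$ is a torsion submodule of $\cJ^-/\cJ^+$, and is zero. Thus $Z^+$ is the scheme-theoretic union of $Z^-$ and $T$.

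Let $h\in\Gamma(T,\cO_T)$. By induction there is a monic polynomial $p\in R[x]$ of positive degree such that $p(h)$ vanishes on the set $T\cap Z^-$. Some power $p(h)^n$ then vanishes on the scheme $T\cap Z^-$, and so it glues with the zero function on $Z^-$ to a function on $Z^+$. By \eqref{eq: onto}, this function lifts to some $r\in R$. The relation $p(h)^n-r=0$ shows that $h$ is integral over $R$.
\end{proof}

\subsection{Functions cutting out $Y$}

\begin{prop}\label{prop: transverse}
If (N) holds, then the ideal $\fm\subset\cO_\fX$ generated by $R^+$ contains a power of $J$.
\end{prop}

\begin{proof}
Suppose first that $\fm\neq0$. Apply Construction \ref{construction} to $\fm$, and choose $F$ as in \eqref{eq: F}. The line bundle $\cO(-G)$ is generated by global functions, so it is nef. If $G$ is vertical, then $\fm$ contains a power of $J$, as desired. We assume that $G$ has a horizontal component, and construct an element of $R^+$ that does not vanish along $G$.

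\smallskip\noindent\textbf{Step 1. Choice of a center.}
Let $c>0$ be the smallest number for which a horizontal coefficient of $\Delta_\fW+F+cG$ equals $1$. After perturbing $F$, this happens for exactly one component $T$, which is a component of $G$. We ignore the vertical coefficients at this stage, and they may well exceed $1$.

Next let $t_0\in\bQ$ be the largest number such that all vertical components that meet $T$ have coefficient at most $1$ in
\[
\Gamma:=\Delta_\fW+F+cG+t_0E .
\]
The number $t_0$ may be negative. After perturbing the vertical coefficients of $F$, equality holds for exactly one such component $S$. Let $Z$ be a connected component of $S\cap T$. It is a smooth variety, projective over $B_0$. Put
\[
P:=\lceil-\Gamma\rceil+S+T,\qquad M_k:=P-kE,\qquad N_k:=A-F-cG-(k+t_0)E .
\]
The divisor $P$ involves neither $S$ nor $T$. It is effective near $T$, and its horizontal part $P_h$ is effective and $\mu$-exceptional. The class $N_k$ is ample for $k\geq-t_0$, and
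\begin{equation}\label{eq: adjoint}
M_k-S-T\equiv K_\fW+\{\Gamma\}+N_k .
\end{equation}

\smallskip\noindent\textbf{Step 2. A section on $Z$.}
Let $L:=-E|_Z$ and $Q:=(S+T-\Gamma)|_Z$. Then $L$ is nef, $\lceil Q\rceil=P|_Z\geq0$, and $kL+Q-K_Z\equiv N_k|_Z$. By Shokurov non-vanishing, $H^0(Z,M_k)\neq0$ for all $k\gg0$. Choose a nonzero section, and extend it by zero to the other components of $S\cap T$.

\smallskip\noindent\textbf{Step 3. Lifting the section.}
By \eqref{eq: adjoint} and adjunction, $(M_k-S)|_T\equiv K_T+\{\Gamma\}|_T+N_k|_T$. Hence $H^1(T,M_k-S)=0$ by Lemma \ref{lemma: vanishing}, and the section lifts to $T$. Similarly, for small $\delta>0$,
\[
M_k-T\equiv K_\fW+\big(\{\Gamma\}+(1-\delta)S\big)+(N_k+\delta S)
\]
gives $H^1(\fW,M_k-T)=0$. We obtain a section $s\in H^0(\fW,M_k)$ with $s|_T\neq0$.

\smallskip\noindent\textbf{Step 4. Conclusion.}
Take $k$ so large that all vertical coefficients of $M_k$ are negative. Then $s$ is a section of $\cO(P_h)$, and so it is an element of $R$. It vanishes on every vertical component, so it lies in $R^+$. Since $T$ does not occur in $M_k$, the function $s$ does not vanish along $T$. This contradicts $R^+\cO_\fW=\cO(-G)$.

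\smallskip
It remains to exclude $\fm=0$. Apply Construction \ref{construction} to the unit ideal, and run the same argument with $G=0$ and with $\fW$ itself in the role of $T$. That is, choose $t_0$ and $S$ using all vertical components, and put $Z:=S$ and $P:=\lceil-\Gamma\rceil+S$. Step 2 gives a nonzero section of $M_k$ on $S$, which lifts because $H^1(\fW,M_k-S)=0$. Step 4 shows that the lift is a nonzero element of $R^+$.
\end{proof}

\subsection{The fibration}

\begin{prop}\label{prop: fibration}
In Setup \ref{setup}, suppose that the conclusions of Propositions \ref{prop: along} and \ref{prop: transverse} hold for every $B_0$. Then the conclusion of Theorem \ref{thm: main}(1) holds. Over $B_0$, the morphism $\hat f$ is the completion of a projective morphism $f_0:\cX\to\Spec R$ with $f_{0*}\cO_\cX=\cO$.
\end{prop}

\begin{proof}
The algebra $\Gamma(Y_0,\cO_{Y_0})$ is finitely generated and integral over $R$. So there are $x_1,\dots,x_a\in R$ such that it is finite over $\bC[x_1,\dots,x_a]$. Choose $y_1,\dots,y_b\in R^+$ that generate $\fm$. These functions define a morphism
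\[
\fX\to\Spf\bC[x_1,\dots,x_a][[y_1,\dots,y_b]].
\]
It is adic because $\fm$ is an ideal of definition, and it is proper because $Y_0\to\mathbb A^a$ is proper. By the finiteness theorem \cite[3.4.2]{EGA}, the ring $R$ is finite over $\bC[x][[y]]$. Therefore $R$ is a Noetherian adic ring, and $\fX\to\Spf R$ is proper and adic.

Using $H$, this morphism algebraizes to a projective morphism $f_0:\cX\to\Spec R$ \cite[5.4.5]{EGA}. We have $f_{0*}\cO_\cX=\cO$, so $f_0$ is surjective with connected fibers.

The maps from $Y_0$ to $B_0$ and to $\Spf R$ are both proper surjections with connected fibers and affine targets. Each therefore contracts the closed fibers of the other, and they identify the two underlying spaces. It follows that $(B_0,\pi_*\cO_\fX)=\Spf R$.
\end{proof}

\section{Existence of the contraction}

We now pass from the formal fibration to a contraction, and then prove that our conditions are necessary.

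\subsection{Algebraization}

Recall Artin's theorem \cite[Thm.~6.2]{Artin}. Let $Y'\subset X$ be a closed subscheme with ideal $J'$, and let $\pi':Y'\to B'$ be proper and surjective. Suppose that:
\begin{itemize}
\item[(i)] for every coherent sheaf $\mathcal F$ on $X$, we have $R^1\pi'_*(J'^n\mathcal F/J'^{n+1}\mathcal F)=0$ for $n\gg0$;
\item[(ii)] for every $n$, the map $\pi'_*(\cO_X/J'^n)\times_{\pi'_*\cO_{Y'}}\cO_{B'}\to\cO_{B'}$ is surjective.
\end{itemize}
Then $\pi'$ has a contraction. Condition (i) may fail for our ideal $J$, so we use versality to find a better one.

\begin{prop}\label{prop: algebraization}
Suppose that the conclusions of Proposition \ref{prop: fibration} hold and that $\pi$ is versal. Then $\pi$ has a contraction.
\end{prop}

\begin{proof}
Let $\fa$ be an ideal of definition of $\fB$.

\smallskip\noindent\textbf{Step 1. The morphism $f_0$ is an isomorphism over $\Spec R\setminus V(\fa)$.}
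It is enough to show that its fibers there are finite. Suppose that the fiber over a prime $\mathfrak p\not\supset\fa$ has positive dimension. As $R$ is $\fa$-adically complete, $\mathfrak p$ lies in a maximal ideal containing $\fa$. Choose a complete discrete valuation ring $\Lambda$ and a map $\Spec\Lambda\to\Spec R$ that realizes this specialization. After a finite extension of $\Lambda$, the generic fiber of $\cX_\Lambda$ contains a geometrically integral curve. Let $\mathcal C\subset\cX_\Lambda$ be its closure.

The completion of $\cX_\Lambda$ is $\fX\times_{\Spf R}\Spf\Lambda$. It maps to $X\times\Spf\Lambda$ by a proper monomorphism, hence by a closed immersion. By Grothendieck's existence theorem, $\mathcal C$ is therefore a flat closed subscheme of $X_\Lambda$. Its special fiber is supported in a fiber of $\pi$. Its generic fiber is disjoint from $Y$, because $J$ and $\fa$ generate ideals with the same radical on $\mathcal C$ and $\fa\Lambda\neq0$. The closure of the image of $\Spec\Lambda$ in $\Hilb(X)$ contradicts versality.

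\smallskip\noindent\textbf{Step 2. A new ideal.}
Let $J'$ be the image of the evaluation map
\[
\hat f^*\hat f_*\big(\fa\cO_{\widehat X}\otimes H^{-1}\big)\otimes H\to\cO_{\widehat X}.
\]
By Step 1, we have $\fa^m\cO_{\widehat X}\subset J'\subset\fa\cO_{\widehat X}$ for some $m$. Thus $J'$ defines a subscheme $Y'\subset X$ with support $Y$, and $\hat f$ induces a proper surjection $\pi':Y'\to B':=V(\fa^m)$.

\smallskip\noindent\textbf{Step 3. Artin's conditions.}
Condition (ii) holds because $\cO_\fB$ surjects onto $\cO_{B'}$ and maps compatibly to every $\pi'_*(\cO_X/J'^n)$.

For (i), we work over an affine open subset of $B'$, over which $J'\otimes H^{-1}$ is generated by finitely many sections $u_1,\dots,u_e$. Then
\[
\mathcal G:=\bigoplus_{n\geq0}\,(J'^n\mathcal F/J'^{n+1}\mathcal F)\otimes H^{-n}
\]
is a finitely generated graded $\cO_{Y'}[u_1,\dots,u_e]$-module. Serre vanishing for $Y'\times\mathbb A^e\to B'\times\mathbb A^e$ gives $R^1\pi'_*(\mathcal G\otimes H^n)=0$ for $n\gg0$. The summand of degree $n$ is the sheaf in (i).
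\end{proof}

\subsection{Necessity}

\begin{lemma}\label{lemma: necessary}
If $\pi$ has a contraction $f$, then $\pi$ is versal. Moreover, there is an ideal $J$ with zero set $Y$ such that $J\otimes H^{-1}$ is $f$-generated. In particular, $J/J^2$ is $\pi$-ample.
\end{lemma}

\begin{proof}
If one member of an irreducible proper family of curves is mapped to a point by $f$, then the general member has finite image, by semicontinuity of the fiber dimension. If that member is an integral curve, it therefore lies in $Y$. For $J$, take the image of $f^*f_*(I_Y\otimes H^{-1})\otimes H\to\cO_X$.
\end{proof}

\begin{lemma}\label{lemma: ample versal}
If $J/J^2$ is $\pi$-ample, then $\pi$ is versal.
\end{lemma}

\begin{proof}
Otherwise there is a one-parameter family of integral curves not contained in $Y$ whose limit is supported in a fiber of $\pi$. After resolving its total space, we may lift the family to the blow-up of $J$. The general fiber has non-negative intersection with $E'$. The special fiber maps non-constantly into a fiber of $E'_{\mathrm{red}}\to B$, so it has negative intersection with $E'$. This is a contradiction.
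\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro 1}]
In both parts the conditions are necessary by Lemma \ref{lemma: necessary}. Conversely, in both parts the given ideal satisfies (N), and in part (2) versality holds by Lemma \ref{lemma: ample versal}. Now apply Theorem \ref{thm: main}.
\end{proof}

\begin{remark}[Surgeries]
We may take $\overline X$ to be normal. The morphism $f$ is projective and birational, and $-(K_X+\Delta)$ is $f$-nef. By \cite[Cor.~1.3.2]{BCHM}, applied \'etale locally on $\overline X$, the algebra $\bigoplus_m f_*\cO(mD)$ is finitely generated for every Cartier divisor $D$. So when $f$ is small, the corresponding flips and flops exist as proper algebraic spaces.
\end{remark}

\section{Applications to contractions}

In this section we prove Theorems \ref{thm: intro 2} and \ref{thm: intro 3}, and give the examples announced in the introduction.

\subsection{Contractions without extremality}\label{subsec: local}

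\begin{proof}[Proof of Theorem \ref{thm: intro 2}]
Here $Y$ carries the scheme structure defined by $J$. To prove semiampleness we may assume that $Y$ is connected, and we take $B_0$ to be a point.

Choose $m\geq1$ such that the base locus of $mD|_Y$ is the stable base locus, and suppose that it is nonempty. Let $\fb\supset J$ be the preimage in $\cO_X$ of the base ideal. There is an exact sequence
\[
J/J^2\otimes\cO(mD)\to\fb/J\fb\otimes\cO(mD)\to\fb/J\otimes\cO(mD)\to0 .
\]
The first term is nef and the last is globally generated. So every line bundle quotient of the middle term on a curve has non-negative degree.

Apply Construction \ref{construction} to $\fb$. Since $\fb$ is an ideal on $X$, we can take $\fW$ to be the completion of an ordinary log resolution. The divisor $G$ is vertical, and $D$, $D-E$ and $mD-G$ are nef. As in \eqref{eq: F}, choose a small effective $F$ such that $D+A-F$ is ample.

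Let $c>0$ be the smallest number for which $\Gamma:=\Delta_\fW+F+cG$ has a coefficient equal to $1$. After perturbing $F$, this happens for exactly one component $S$, and $\{\Gamma\}$ is generic. The image $\mu(S)$ lies in the stable base locus, and $P:=\lceil-\Gamma\rceil+S$ is effective and exceptional. We have
\[
kD+P-S\equiv K_\fW+\{\Gamma\}+N_k,\qquad N_k:=(D+A-F)+c(mD-G)+(k-1-cm)D .
\]

Put $D_t:=\lfloor\{\Gamma\}+tE\rfloor$ and $\cJ:=\mu_*\cO(P-S-D_t)$. Fix $t$ so large that $\cJ\subset J$. This is possible because $J$ contains the integral closure of one of its powers. The class $-F-cG-tE$ is $\mu$-ample, so $R^1\mu_*\cO(P-S-D_t)=0$ by Kawamata--Viehweg vanishing. Hence
\[
\mu_*\cO_{D_t+S}(P)=\cO_X/\cJ .
\]

For $k\geq1+cm+t$, the class $N_k-sE$ is ample for $0\leq s\leq t$. Lemma \ref{lemma: vanishing}(1) then gives $H^1(D_t,kD+P-S)=0$, so that the restriction map
\[
H^0\big(V(\cJ),kD\big)=H^0(D_t+S,kD+P)\to H^0(S,kD+P)
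\]
is surjective. Its target is nonzero for $k\gg0$, by Shokurov non-vanishing. Since $S$ does not occur in $P$, we obtain a section of $kD$ on $V(\cJ)\supset Y$ that does not vanish identically on $\mu(S)$. This contradiction shows that $D|_Y$ is semiample.

Let $\pi:Y_{\mathrm{red}}\to B$ be the Stein factorization of the resulting morphism. The divisor $D$ is numerically trivial on its fibers, so $A$ is $\pi$-ample and $J/J^2$ is $\pi$-nef. We conclude by Theorem \ref{thm: intro 1}(1).
\end{proof}

\begin{remark}\label{remark: KS}
Suppose that $D$ is nef and big on $X$ and that $D-K_X-\Delta$ is ample. Choose $m$ such that $|mD-H|$ is nonempty, and let $J$ be its base ideal. Then $J\otimes\cO(mD-H)$ is globally generated, so $J$ and $mD$ satisfy the hypotheses of Theorem \ref{thm: intro 2}. Every $D$-trivial curve lies in $V(J)$, which gives versality. The theorem therefore contracts exactly the $D$-trivial curves of $X$.
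\end{remark}

\subsection{Smooth centers}\label{subsec: smooth}

\begin{proof}[Proof of Theorem \ref{thm: intro 3}]
Let $r$ be the codimension of $Y$. Let $E=\bP(N^\vee_{Y/X})$ be the exceptional divisor of the blow-up of $Y$, and put $\xi:=-E|_E$.

Suppose that a contraction exists. Then $\pi$ is versal. Let $J$ be as in Lemma \ref{lemma: necessary}, and let $k\geq1$ be its order of vanishing along $Y$. The leading terms of local generators of $J\otimes H^{-1}$ give a nonzero section of $k\xi-H$ on a general fiber of $E\to B$. Since $H+\epsilon\xi$ is ample for small $\epsilon>0$, it follows that $\xi$ is big over $B$.

Conversely, suppose that $\xi$ is big over $B$ and that $\pi$ is versal. For every $j\geq0$, the class
\[
j\xi-K_E=-K_X|_E+(j+r)\xi
\]
is nef and big over $B$. So over $B_0$ the line bundles $\cO_E(j\xi)$ have no higher cohomology, and they are globally generated for $j\gg0$.

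Let $\fW$ be the blow-up of $\fX$ along $Y_0$. Filtering by the powers of $\cO(-E)$, we find that $H^0(\fW,\cO(-jE))$ surjects onto the sections of $\cO_E(j\xi)$ over $B_0$, for all $j\geq0$. For $j=0$, this says that $R\to\Gamma(Y_0,\cO_{Y_0})$ is surjective. For $j\gg0$, it says that $R^+\cO_\fW\supset\cO(-jE)$, so that $R^+$ generates an ideal of definition of $\fX$. Propositions \ref{prop: fibration} and \ref{prop: algebraization} now give the contraction.
\end{proof}

\subsection{Examples}\label{subsec: examples}

\begin{example}[Positive canonical class]
Let $C$ be a curve of genus $2$, and put $S:=\Spec_C\bigoplus_{k\geq0}\omega_C^k$. Choose a cocycle $(e_{ij})$ that represents a nonzero class $e\in H^1(C,\omega_C)\subset H^1(S,\cO_S)$. Glue a $\bP^1$-bundle over $S$ by the transition maps $u\mapsto u+e_{ij}$, and let $X$ be a smooth projective compactification of it.

The preimage of the zero section is $Y=C\times\bP^1$. Its conormal bundle is ample on the fibers of $\pi:Y\to\bP^1$. A function $h(u)$ on an \'etale open subset of $\bP^1$ lifts to the first infinitesimal neighborhood of $Y$ only if $h'(u)\,e=0$. A contraction would provide a nonconstant function that lifts, so there is none. Hence the hypothesis on the canonical class in Theorems \ref{thm: intro 1}(2) and \ref{thm: intro 3} cannot be removed.
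\end{example}

\begin{example}[Versality does not imply bigness]
Let $Y$ be the blow-up of $\bP^2$ at nine very general points. Let $X$ be the projective completion of the total space of $\omega_Y$, and let $\pi$ map the zero section $Y$ to a point. Then $K_X|_Y$ is trivial, and the conormal bundle $\omega_Y^{-1}$ is nef but not big, so $Y$ cannot be contracted.

The only $K_Y$-trivial curve is the anticanonical cubic, on which $\omega_Y$ is not torsion. So every complete curve in the total space of $\omega_Y$ lies in $Y$, and $\pi$ is versal. Thus ampleness cannot be weakened to nefness in Theorem \ref{thm: intro 1}(1).
\end{example}

Jim\'enez \cite{Jimenez} found a rational curve in a threefold which neither contracts nor has a multiple that deforms. Our last example shows that this happens on a projective Calabi--Yau threefold.

\begin{example}[A rigid curve that cannot be contracted]
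For general $\lambda$, the plane sextic
\[
\varphi=w^3y^3+wx^4y+x^6+\lambda y^6
\]
is smooth away from the point $x=y=0$, by Bertini's theorem. Let $X$ be the double cover of $\bP^1\times\bP^2$ given by $z^2=s^4\varphi+t\psi$, with $\psi$ general of bidegree $(3,6)$. It is a smooth Calabi--Yau threefold. Its fiber $V$ over $t=0$ contains the smooth rational curve $C=\{y=0,\ z=x^3\}$.

The surface $V$ has a single singular point, which is simple elliptic and lies on $C$. The weighted blow-up with weights $(1,2,3)$ on $(x,y,z)$ gives a resolution $\widetilde V$. Its exceptional curve is
\[
E:\ z^2=y^3+y+1,
\]
and $\cO_E(-E)=\cO_E(o)$, where $o$ is the point at infinity. We have $K_{\widetilde V}=-E$ and $\chi(\cO_{\widetilde V})=1$, so $H^1(\widetilde V,\cO)=0$.

The strict transform $\widetilde C$ is a $(-1)$-curve that meets $E$ transversally at $q=(0,1)$. The point $2q$ has $y$-coordinate $1/4$, so $q$ has infinite order by the Nagell--Lutz theorem. Therefore $D:=\widetilde C+E$ satisfies $D^2=0$, and $\cO_E(D)=\cO_E(q-o)$ is not torsion. Since $\widetilde C\cup E$ is not negative definite, $C$ cannot be contracted in $X$.

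We claim that no multiple of $C$ moves. Suppose that a one-parameter family of integral curves $\Gamma\neq C$ has a limit supported on $C$. Each $\Gamma$ lies in a fiber of $X\to\bP^1$, and there are two cases.
\begin{itemize}
\item The curves lie in $V$. Their strict transforms $\widetilde\Gamma$ specialize to $m\widetilde C+kE$ with $m>0$. The inequalities $\widetilde\Gamma\cdot\widetilde C\geq0$ and $\widetilde\Gamma\cdot E\geq0$ force $k=m$, so $\widetilde\Gamma$ is disjoint from $E$. Since $H^1(\widetilde V,\cO)=0$, we have $\widetilde\Gamma\sim mD$. Hence $\cO_E(mD)$ is trivial.
\item The curves lie in varying fibers. Over a small disc they sweep out an analytic divisor in $X$ that meets $V$ exactly in $C$. So $mC$ is Cartier on $V$ for some $m>0$. Its pullback to $\widetilde V$ is $mD$, and again $\cO_E(mD)$ is trivial.
\end{itemize}
Both cases are impossible. So $C\to\Spec\bC$ is versal and has no contraction.
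\end{example}

\end{document}
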